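# Fractional Volterra operators on Hardy spaces for arbitrary radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellavita, Moreno, Nikolaidis and Peláez proved that, for a two-sided doubling weight $\mu$, the fractional Volterra operator $V_{\mu,g}$ is bounded on $H^p$ exactly when $g\in BMOA$. For every $0<p<\infty$ we determine, among all radial weights, those for which $g\in BMOA$ is sufficient and those for which it is necessary. Sufficiency is equivalent to a reverse Cauchy–Schwarz inequality for the moments, which holds for all log-concave weights. Necessity is equivalent to upper doubling, and in that case we characterize boundedness and compactness. For arbitrary weights we prove an exact criterion on $H^2$ and a reproducing kernel criterion for other exponents.

## 1. Introduction

A *radial weight* is a nonnegative $\mu\in L^1[0,1)$ with $\widehat\mu(r)=\int_r^1\mu>0$ for all $r<1$. Put $m_n=\int_0^1s^{2n+1}\mu(s)\,ds$. For $f,g$ analytic in the unit disc $\mathbb D$, define
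$$D^\mu f=\sum_{n\ge0}\frac{\hat f(n)}{m_n}z^n,\qquad I^\mu f=\sum_{n\ge0}m_n\hat f(n)z^n,\qquad V_{\mu,g}f=I^\mu(f\,D^\mu g).$$
Let $X^p_\mu$ be the space of symbols $g$ for which $\|g\|_{X^p_\mu}:=\|V_{\mu,g}\|_{H^p\to H^p}$ is finite.

One writes $\mu\in\widehat{\mathcal D}$ if $\widehat\mu(r)\le C\widehat\mu(\frac{1+r}2)$. One writes $\mu\in\mathcal D$ if, in addition, $\widehat\mu(r)\ge C'\widehat\mu(1-\frac{1-r}K)$ for some $C',K>1$. Following [MPR], $\mathcal B^\mu$ is the space with norm $\sup_{z}\widehat\mu(|z|)|D^\mu g(z)|$, and $\mathcal B^\mu_0$ is the subspace on which this expression tends to $0$ as $|z|\to1$.

### Previous results

The classical operator $T_gf=\int_0^zfg'$ has norm comparable to $\|g-g(0)\|_{BMOA}$ on $H^p$, $0<p<\infty$, and it is compact exactly when $g\in VMOA$ [AS, AC]. The main theorem of [BMNP] is that $X^p_\mu=BMOA$ when $\mu\in\mathcal D$. That paper also shows that compactness then corresponds to $VMOA$. Moreno [Mo] extended this to maps $H^p\to H^q$ and to essential norms. Ding and Li [DL] treated maps from Bergman spaces to Hardy spaces.

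All these results on $V_{\mu,g}$ assume $\mu\in\mathcal D$. They rest on an area-integral description of $H^p$ in terms of $D^\mu$, which holds only for $\mu\in\mathcal D$ [BMNP].

### New results

We write $\mu\in\mathcal L$ if there is $C$ such that, for all $n\ge0$,
$$\int_0^1s^{2n+1}\mu(s)\,ds\int_0^1s^{2n+1}(1-s)^2\mu(s)\,ds\le C\Big(\int_0^1s^{2n+1}(1-s)\mu(s)\,ds\Big)^2 .$$

**Theorem 1.** *Let $\mu$ be any radial weight and let $0<p<\infty$.*

*(a) $BMOA\subset X^p_\mu$ if and only if $\mu\in\mathcal L$.*

*(b) $X^p_\mu\subset BMOA$ if and only if $\mu\in\widehat{\mathcal D}$. In that case*
$$X^p_\mu=BMOA\cap\mathcal B^\mu,\qquad \|g\|_{X^p_\mu}\asymp\|g\|_{BMOA}+\|g\|_{\mathcal B^\mu},$$
*and $V_{\mu,g}$ is compact on $H^p$ if and only if $g\in VMOA\cap\mathcal B^\mu_0$.*

*(c) $X^p_\mu=BMOA$ if and only if $\mu\in\mathcal D$.*

*(d) If $\mu\notin\widehat{\mathcal D}$, then $X^q_\mu\subsetneq X^p_\mu$ whenever $\max(p,2)<q<\infty$. Thus $X^p_\mu$ is independent of $p$ exactly when $\mu\in\widehat{\mathcal D}$.*

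The main theorem of [BMNP] is the "if" half of (c).

A nonnegative random variable with log-concave density satisfies $\mathbb EY^2\le2(\mathbb EY)^2$, so every log-concave weight is in $\mathcal L$. Hence $BMOA\subsetneq X^p_\mu$ for the weights $\exp(-(1-s)^{-\alpha})$, $\alpha>0$. In the other direction, $X^p_\mu=BMOA\cap\mathcal B^\mu\subsetneq BMOA$ for the weights $(1-s)^{-1}\log^{-\alpha}\frac e{1-s}$, $\alpha>1$.

The second theorem concerns individual symbols. Define a measure $\omega$ on $\mathbb D$ by
$$\int\varphi\,d\omega=\int_0^1\!\!\int_0^1\!\!\int_0^{2\pi}\varphi(ste^{i\theta})\,st\,\mu(s)\mu(t)\,\frac{d\theta}{2\pi}\,ds\,dt,$$
and put
$$\kappa_a(z)=\frac{1-|a|}{1-\bar az},\qquad [g]_q=\sup_{a\in\mathbb D}\frac{\|V_{\mu,g}\kappa_a\|_{H^q}}{(1-|a|)^{1/q}} .$$

**Theorem 2.** *(a) For every radial weight, $V_{\mu,g}$ is bounded (compact) on $H^2$ if and only if $|D^\mu g|^2d\omega$ is a Carleson (vanishing Carleson) measure. Moreover $\|g\|_{X^2_\mu}\asymp[g]_2$, with absolute constants.*

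*(b) For every radial weight, $2\le q<\infty$ and $0<p<q$,*
$$\|g\|_{X^p_\mu}\lesssim[g]_q\lesssim\|g\|_{X^q_\mu},$$
*with constants depending only on $p$ and $q$.*

*(c) For $q>2$ one cannot take $p=q$ in (b). If $\mu(s)=\exp(-1/(1-s^2))$, there is $g\notin X^q_\mu$ with $[g]_q<\infty$.*

We do not obtain an exact description of $X^p_\mu$ when $\mu\notin\widehat{\mathcal D}$ and $p\ne2$.

Below, $\|\cdot\|_p$ is the norm of $H^p$ or of $L^p(\mathbb T)$ with normalized measure, and $p'$ is the conjugate exponent. In Sections 3 and 4 the implied constants do not depend on $\mu$.

## 2. Preliminaries

### 2.1. Moments

Let $d\sigma(t)=\frac12\mu(\sqrt t)\,dt$, so that $m_n=\int_0^1t^nd\sigma$. Let $\nu_n$ be the probability measure $t^nd\sigma/m_n$. Define
$$L_0=1,\qquad m_n=(1-1/L_n)\,m_{n-1}\quad(n\ge1).$$
By Cauchy–Schwarz, $m_n/m_{n-1}$ is nondecreasing. Also $m_n^{1/n}\to1$. Hence $1<L_1\le L_2\le\dots\to\infty$, the ratio $m_{n+j}/m_n$ is nondecreasing in $n$, and
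$$1-\frac j{L_n}\le\Big(1-\frac1{L_n}\Big)^j\le\frac{m_{n+j}}{m_n}\le e^{-j/L_{n+j}}.\tag{2.1}$$

**Lemma 3.** *(a) $\mu\in\widehat{\mathcal D}$ if and only if $L_n\gtrsim n+1$. Also, $\mu\in\mathcal D$ if and only if $L_n\asymp n+1$.*

*(b) The following are equivalent:*

- *(i) $\mu\in\mathcal L$;*
- *(ii) $\sup_n(L_{n+1}-L_n)<\infty$;*
- *(iii) there is $C$ with $L_{n+j}\le C(L_n+j)$ for all $n,j\ge0$.*

*(c) $\mathcal D=\widehat{\mathcal D}\cap\mathcal L$.*

*Proof.* (a) By [Pe, Lemma 2.1], $\mu\in\widehat{\mathcal D}$ is equivalent to $m_n\lesssim m_{2n}$, and it implies $m_{2^i}\asymp\widehat\mu(1-2^{-i})$. The first claim follows from (2.1) with $j=n$.

A weight in $\widehat{\mathcal D}$ is therefore in $\mathcal D$ exactly when $\sup_im_{2^{i+j}}/m_{2^i}\to0$ as $j\to\infty$. By the upper bound in (2.1), this holds if $L_n\lesssim n+1$. Conversely, if $m_{2^{i+j}}\le\frac12m_{2^i}$ for all $i$, the lower bound gives $L_{2^i}\le2^{i+j+1}$.

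(b) Condition (i) says that $R_n=\int(1-t)^2d\nu_n\big/(\int(1-t)d\nu_n)^2$ is bounded. With $e_n=L_{n+2}-L_{n+1}$, direct computation gives
$$\int(1-t)\,d\nu_n=\frac1{L_{n+1}},\qquad\int(1-t)^2d\nu_n=\frac{1+e_n}{L_{n+1}L_{n+2}}.$$
Therefore
$$R_n-1=e_n\,(1-R_n/L_{n+1}).\tag{2.2}$$
Since $L_n\to\infty$, (i) and (ii) are equivalent. Clearly (ii) implies (iii).

Assume (iii). For large $n$ let $j=\lfloor L_n/(2C)\rfloor\ge2$. Then (iii) gives $j\le n$ and $L_{n-j}\ge j$, so $m_{n-j}\le4m_n$ by (2.1). Since $t^j(1-t)^2\le4/j^2$, we get $\int(1-t)^2d\nu_n\le16/j^2\lesssim L_{n+1}^{-2}$. This is (i).

(c) follows from (a) and (iii). ∎

### 2.2. The bilinear map

Write $B(f,g)=V_{\mu,g}f$. This map is jointly continuous for locally uniform convergence, and
$$B(1,g)=g,\qquad B(f_1f_2,g)=B(f_1,B(f_2,g)).\tag{2.3}$$
In particular $X^p_\mu$ is complete and embeds continuously in $H^p$. By the closed graph theorem, each inclusion between the spaces considered here is equivalent to the corresponding norm inequality.

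Expanding in power series,
$$B(f,g)(z)=\sum_{j,k}\frac{m_{j+k}}{m_k}\hat f(j)\hat g(k)z^{j+k}=\sum_k\hat g(k)z^k\int f(tz)\,d\nu_k(t).\tag{2.4}$$
The density $d\nu_{k+1}/d\nu_k$ is increasing, so $\nu_{k+1}[0,t]\le\nu_k[0,t]$. For $0<u<1$, the quantiles $t_k(u)=\inf\{t:\nu_k[0,t]\ge u\}<1$ are therefore nondecreasing in $k$. They tend to $1$, and
$$B(f,g)(z)=\int_0^1\sum_k\hat g(k)z^kf(t_k(u)z)\,du.\tag{2.5}$$

Let $P$ be the Riesz projection. For an interval $J$ of nonnegative integers, let $P_J$ be the Fourier projection onto $J$. Put
$$\mathcal Cg=\sup_J|P_Jg|,\qquad \mathcal V_vg=\sup\Big(\sum_i|P_{J_i}g|^v\Big)^{1/v},$$
where the second supremum is over finite families of disjoint intervals.

In (2.5), write $f(t_kz)=f(0)+\int_0^{t_k}zf'(tz)\,dt$. The set $\{k:t_k>t\}$ is an interval, and Abel summation gives $|P_Jg(\rho\zeta)|\le\mathcal Cg(\zeta)$. Hence, for $\zeta\in\mathbb T$,
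$$\sup_{\rho<1}|B(f,g)(\rho\zeta)|\le\mathcal Cg(\zeta)\operatorname{var}f(\zeta),\qquad\operatorname{var}f(\zeta):=|f(0)|+\int_0^1|f'(t\zeta)|\,dt.\tag{2.6}$$

### 2.3. Known inequalities

Put $\rho_i=1-2^{-i}$, $S_i=P_{[0,2^i)}$, $S_{-1}=0$ and $\Delta_i=S_i-S_{i-1}$.

**(T1)** If $v>2$ and $v'<q<\infty$, then $\|\mathcal V_vg\|_q\lesssim\|g\|_q$ [OSTTW, Theorem 1.1]. In particular, $\mathcal C$ is bounded on $L^q$ for $1<q<\infty$.

**(T2)** If the intervals $J_i$ are disjoint and $2\le q<\infty$, then $\|(\sum_i(\mathcal CP_{J_i}g)^2)^{1/2}\|_q\lesssim\|g\|_q$. This is the $\ell^2$-valued Carleson–Hunt theorem [RRT] followed by Rubio de Francia's inequality [RdF].

**(T3)** Let $1<r,w<\infty$. Then $\|(\sum_l|\Delta_lf|^2)^{1/2}\|_r\lesssim\|f\|_r$. If each $h_{A,l}$ has spectrum in $[\lfloor2^{l-1}\rfloor,2^{l+4})$, then
$$\Big\|\Big(\sum_A\Big|\sum_lh_{A,l}\Big|^w\Big)^{1/w}\Big\|_r\lesssim\Big\|\Big(\sum_A\Big(\sum_l|h_{A,l}|^2\Big)^{w/2}\Big)^{1/w}\Big\|_r.$$
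This is the Littlewood–Paley theorem in $L^r(\ell^w)$ [Bo], applied to each residue class of $l$ modulo 5.

**(T4)** Let $\alpha_i:\mathbb N_0\to[0,1]$ be nonincreasing, with $1-\alpha_i(j)\le2^{1-i}j$ and $j\alpha_i(j)\le2^{i+1}$. Let $A_i$ be the Fourier multiplier with symbol $\alpha_i$. Then for $f\in H^p$, $1<p<\infty$,
$$\Big\|\Big(\sum_i|A_if-S_if|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p.$$
Indeed, on $[2^{l-1},2^l)$ the symbol of $A_i-S_i$ is monotone and $O(2^{-|i-l|})$. So Marcinkiewicz's theorem applies uniformly to $\sum_i\pm(A_i-S_i)$, and Khinchin's inequality gives the claim.

**(T5)** For $0<p<\infty$, $\|f-f(0)\|_p$ is comparable to the $L^p$ norm of each of
$$\Big(\int_0^1|f'(t\zeta)|^2(1-t)\,dt\Big)^{1/2},\qquad\Big(\int_{\Gamma(\zeta)}|f'|^2dA\Big)^{1/2},$$
where $\Gamma(\zeta)=\{z:|z-\zeta|<4(1-|z|)\}$ [FS, AB].

**(T6)** Call $\alpha$ an *$N$-atom* on an arc $I$ if $|\alpha|\le1_I$ and, when $|I|<\frac12$, $\int_I\alpha(e^{i\theta})\theta^jd\theta=0$ for $0\le j<N$. Let $p\le1$ and $N\ge1/p$. Every $f\in H^p$ is a locally uniformly convergent sum $\sum\lambda_jP\alpha_j$, where $\alpha_j$ is an $N$-atom on $I_j$ and $\sum|\lambda_j|^p|I_j|\lesssim\|f\|_p^p$. This is the periodic form of the atomic decomposition [Co].

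## 3. A bilinear estimate uniform in the weight

**Proposition 4.** *Let $2<r<q<\infty$ and $1/p=1/r-1/q$. Suppose $f\in H^{2p}$ satisfies $\|f\|_u^u\le E$ for all $2\le u\le2p$. Then*
$$\|B(f,g)\|_r\le C_{r,q}\,E^{1/p}\|g\|_q,\qquad g\in H^q.$$

The proof combines three known devices: the decomposition of a multiplier into step functions [CRS], jump stopping times [PX], and Rota's representation of smoothing operators by conditional expectations [Ro]. For related paraproducts in the local $L^2$ range, see [ST].

*Proof.* Taking Fejér means, we may assume that $f$ and $g$ are polynomials. By (2.5) it suffices to bound
$$\Pi(\zeta)=\sum_k\hat g(k)\zeta^kf(t_k\zeta)$$
for a nondecreasing sequence $t_k\to1$ in $[0,1)$. Put $k_i=\min\{k:t_k\ge\rho_i\}$ and $J_i=[k_i,k_{i+1})$. Fix $M$ with $k_M>\deg g$. Sums over $i$ and $l$ run from $0$ to $M-1$. Call a function *negligible* if its $L^r$ norm is $O(\|f\|_p\|g\|_q)$.

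**Step 1: reduction to a paraproduct.** As in the proof of (2.6),
$$\Big|\Pi-\sum_iP_{J_i}g\cdot S_if\Big|\le\sum_i\mathcal CP_{J_i}g\cdot\Big(\int_{\rho_i}^{\rho_{i+1}}|f'(t\zeta)|\,dt+|f(\rho_i\zeta)-S_if(\zeta)|\Big).$$
The squares of the integrals sum to at most $\int_0^1|f'(t\zeta)|^2(1-t)dt$. So the right side is negligible by Cauchy–Schwarz, (T2), (T5), and (T4) with $\alpha_i(j)=\rho_i^j$.

**Step 2: separating the frequencies.** Put $k_i'=k_i+4\cdot2^i$ and $J_i'=[k_i',k_{i+1}')$. Since $S_i=\sum_{l\le i}\Delta_l$,
$$\sum_iP_{J_i}g\cdot S_if-\sum_iP_{J'_i}g\cdot S_if=\sum_lu_l,\qquad u_l=\Delta_lf\cdot P_{[k_l,k_l')}g.$$
We show that $\sum u_l$ is negligible.

Cut the index set between $l$ and $l+1$ whenever $k_{l+1}-k_l\ge5\cdot2^l$. For each resulting block $A=[l_0,l_1]$, put
$$h_A=\sum_{l\in A}u_l,\qquad F_A=[k_{l_0},\,k_{l_1}+5\cdot2^{l_1}).$$
The intervals $F_A$ are disjoint. Each $F_A$ contains the spectrum of $h_A$ and the intervals $[k_l,k'_l)$, $l\in A$. For $l\in A$ we have $k_l-k_{l_0}<5\cdot2^l$, so $\zeta^{-k_{l_0}}u_l$ has spectrum in $[\lfloor2^{l-1}\rfloor,2^{l+4})$.

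Take $v>r$. For $\phi\in L^{r'}$,
$$\Big|\int\sum_Ah_A\bar\phi\Big|=\Big|\int\sum_Ah_A\overline{P_{F_A}\phi}\Big|\le\Big\|\Big(\sum_A|h_A|^{v'}\Big)^{1/v'}\Big\|_r\|\mathcal V_v\phi\|_{r'}.$$
By (T1), (T3) and $\ell^1\subset\ell^{v'}$, it follows that
$$\Big\|\sum_lu_l\Big\|_r\lesssim\Big\|\sum_A\Big(\sum_{l\in A}|u_l|^2\Big)^{1/2}\Big\|_r\le\Big\|\Big(\sum_A(\mathcal CP_{F_A}g)^2\Big)^{1/2}\Big(\sum_l|\Delta_lf|^2\Big)^{1/2}\Big\|_r.$$
This is $O(\|f\|_p\|g\|_q)$ by (T2) and (T3).

**Step 3: a martingale.** Let $\xi_0,\dots,\xi_M$ be independent $\mathbb T$-valued random variables with Fejér densities, so that $\mathbb E\xi_l^j=(1-|j|2^{-l})_+$. Then $\xi_0$ is uniform, and hence so is each $Z_i=\xi_0\cdots\xi_i$. Let $\mathcal F_i$ be generated by $\xi_0,\dots,\xi_i$. Put
$$Z=Z_M,\qquad W_i=\mathbb E[f(Z)\mid\mathcal F_i],\qquad\beta_i(j)=\prod_{l=i+1}^M(1-|j|2^{-l})_+.$$
For a random variable $Y$, let $QY(\zeta)=\mathbb E[Y\mid Z=\zeta]$. The map $Q$ contracts every $L^u$ norm, $1\le u\le\infty$. If $Y$ is $\mathcal F_i$-measurable, independence gives
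$$\widehat{QY}(j)=\mathbb E[YZ^{-j}]=\beta_i(j)\,\mathbb E[YZ_i^{-j}].$$
So for $i<M$ the function $QY$ has spectrum in $(-2^{i+1},2^{i+1})$.

Since $W_i=\sum_j\beta_i(j)\hat f(j)Z_i^j$, we get $\widehat{QW_i}=\beta_i^2\hat f$. The symbols $\beta_i^2$ satisfy the hypotheses of (T4). By (T2) and (T4), replacing $S_if$ by $QW_i$ causes a negligible error. It remains to bound $\sum_iP_{J_i'}g\cdot QW_i$.

**Step 4: jumps.** For $n\in\mathbb Z$, define an adapted sequence $W^{(n)}$ as follows. Start with $W^{(n)}_{-1}=0$. If $|W_i-W^{(n)}_{i-1}|>2^{-n}$, put $W^{(n)}_i=W_i$ and call $i$ a jump. Otherwise put $W_i^{(n)}=W_{i-1}^{(n)}$. Then $|W_i-W_i^{(n)}|\le2^{-n}$.

Let $N_n$ be the number of jumps. Burkholder's square function inequality [Bu], applied to $W$ sampled at the jump times, gives
$$\|N_n^{1/2}\|_u\lesssim2^n\|f\|_u\le2^nE^{1/u},\qquad2\le u\le2p.\tag{3.1}$$

Put $Y^{(n)}=W^{(n)}-W^{(n-1)}$, so that $|Y_i^{(n)}|\le3\cdot2^{-n}$. Since $f$ is bounded, $W^{(n)}=0$ for very negative $n$, and thus $W_i=\sum_nY_i^{(n)}$. We must therefore sum the $L^q\to L^r$ norms of the linear operators
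$$U_nh=\sum_iP_{J_i'}h\cdot QY_i^{(n)}=Q\Big[\sum_iP_{J_i'}h(Z)\,Y_i^{(n)}\Big].$$

The $i$-th term of the first sum has spectrum in $(k_i+2\cdot2^i,\ k_{i+1}+10\cdot2^i)$. These intervals are disjoint when the indices differ by at least 3. Hence
$$\|U_n\|_{L^2\to L^2}\lesssim2^{-n}.\tag{3.2}$$

The sequence $i\mapsto Y_i^{(n)}$ has at most $N_n+N_{n-1}$ nonzero constant runs. So, for any $v>2$,
$$\Big|\sum_iP_{J_i'}h(Z)Y_i^{(n)}\Big|\le3\cdot2^{-n}(N_n+N_{n-1})^{1/v'}\,\mathcal V_vh(Z).$$
For $1-2/q<\theta\le1$, define $2<r_\theta<q_\theta<\infty$ by
$$\frac1q=\frac{1-\theta}2+\frac\theta{q_\theta},\qquad\frac1r=\frac{1-\theta}2+\frac\theta{r_\theta}.$$
Then $1/r_\theta-1/q_\theta=1/(\theta p)$. Apply Hölder's inequality, (T1), and (3.1) with $u=2\theta p/v'\in[2,2p]$. The result is
$$\|U_n\|_{L^{q_\theta}\to L^{r_\theta}}\lesssim2^{\eta n}E^{1/(\theta p)},\qquad\eta=1-2/v>0.\tag{3.3}$$

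Fix an admissible $\theta<1$, and take $v$ so close to 2 that $c=1-\theta-\theta\eta>0$. For $n>0$, interpolation between (3.2) and (3.3) gives $\|U_n\|_{L^q\to L^r}\lesssim2^{-cn}E^{1/p}$. For $n\le0$, (3.3) with $\theta=1$ gives the bound $2^{\eta n}E^{1/p}$. Summing over $n$ completes the proof. ∎

## 4. Proof of Theorem 2(a) and (b)

**Part (a).** The measure $\omega$ is rotation invariant, and $\int|z|^{2n}d\omega=m_n^2$. Hence $\|I^\mu F\|_2^2=\int|F|^2d\omega$ for analytic $F$, and
$$\|V_{\mu,g}f\|_2^2=\int|f|^2|D^\mu g|^2d\omega.$$
The claims follow from Carleson's embedding theorem, in its geometric, reproducing kernel and compact forms.

**Part (b).** The second inequality holds because $\|\kappa_a\|_q^q\asymp1-|a|$. For the first, normalize $[g]_q=1$. If $q=2$, put $r=2$. Otherwise choose $\max(p,2)<r<q$.

*Estimates for one atom.* Let $\alpha$ be an $N$-atom, $N\ge1$, on an arc $I$ with centre $\zeta_I$. Put
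$$a=(1-|I|)\zeta_I,\qquad g_a=B(\kappa_a,g),\qquad\psi=P\alpha/\kappa_a.$$
Then $\|g_a\|_q\le|I|^{1/q}$, and $B(P\alpha,g)=B(\psi,g_a)$ by (2.3).

Let $z=t\zeta$ with $\zeta\in\mathbb T\setminus2I$. Then $|1-\bar\xi z|\asymp|1-\bar az|\asymp1-t+|\zeta-\zeta_I|$ for $\xi\in I$. Expanding the Cauchy kernel by Taylor's formula and using the vanishing moments,
$$|(P\alpha)^{(j)}(z)|\lesssim|I|^{N+1}|1-\bar az|^{-N-1-j},\qquad j=0,1.$$
Hence $|\psi(0)|\lesssim|I|^N$ and $|\psi'(z)|\lesssim|I|^N|1-\bar az|^{-N-1}$. Integrating along the radius, $|\psi|\le\operatorname{var}\psi\lesssim|\kappa_a|^N$ on $\mathbb T\setminus2I$.

On $2I$ we have $|\psi|\lesssim|P\alpha|$. Therefore $\|\psi\|_u^u\lesssim|I|$ for each $1<u<\infty$. We conclude that
$$\|B(P\alpha,g)\|_r\lesssim|I|^{1/r},\qquad|B(P\alpha,g)|\lesssim|\kappa_a|^N\mathcal Cg_a\ \text{ on }\mathbb T\setminus2I.\tag{4.1}$$
The first bound comes from Proposition 4 with $E\asymp|I|$ if $q>2$, and from part (a) if $q=2$. The second comes from (2.6). Note also that $\|\mathcal Cg_a\|_q\lesssim|I|^{1/q}$.

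*The case $p\le1$.* Take $N\ge1/p$. By (4.1) and Hölder's inequality,
$$\|B(P\alpha,g)\|_p^p\lesssim|I|+|I|^{p/q}\Big(\int|\kappa_a|^{Npq/(q-p)}\Big)^{1-p/q}\lesssim|I|.$$
Now apply (T6) and the continuity of $B$.

*The case $p>1$.* Let $f$ be a polynomial, and let $\mathcal M$ be the Hardy–Littlewood maximal operator. Put $\mathcal S_0=\{\mathbb T\}$. For $k\ge1$, let $\mathcal S_k$ consist of the maximal dyadic arcs on which the mean of $|f|$ exceeds $2^k\|f\|_1$. Let $f_k$ be $f$ with its values on each arc of $\mathcal S_k$ replaced by their mean. Then
$$f=f_0+\sum_k\sum_{I\in\mathcal S_k}(f_{k+1}-f_k)1_I.$$
Each term of the double sum has mean zero and is $O(2^k\|f\|_1)$. Thus $f=\sum\lambda_jP\alpha_j$, with 1-atoms $\alpha_j$ on arcs $I_j$ and $\sum|\lambda_j|1_{I_j}\lesssim\mathcal Mf$.

For $h\in L^{p'}$ put $h^*=(\mathcal M|h|^{r'})^{1/r'}$. Since $1<q'\le r'$, (4.1) gives, for a 1-atom $\alpha$ on $I$,
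$$\int|B(P\alpha,g)h|\lesssim|I|^{1/r}\|h1_{2I}\|_{r'}+|I|^{1/q}\|\kappa_ah\|_{q'}\lesssim|I|\inf_Ih^*.$$
As $r'<p'$, it follows that
$$\sum_j|\lambda_j|\int|B(P\alpha_j,g)h|\lesssim\int\mathcal Mf\cdot h^*\lesssim\|f\|_p\|h\|_{p'}.$$
Duality, density of the polynomials and the continuity of $B$ finish the proof. ∎

## 5. Sufficiency in Theorem 1(a)

Let $\mu\in\mathcal L$. By Lemma 3 there is $K\ge1$ with $L_{n+1}-L_n\le K$. Put
$$\Lambda_{-1}=0,\qquad\Lambda_n=1/m_n,\qquad d_n=\Lambda_n-\Lambda_{n-1}=\Lambda_n/L_n.$$
The bound on $L_{n+1}-L_n$ is Cartlidge's condition [Ca] for the weighted means $\Lambda_n^{-1}\sum_{k\le n}d_kx_k$. For large $K$ these means need not be bounded on $\ell^2$, so we use the following substitute.

**Lemma 5.** *Let $s=2K^2+1$ and $0<\delta\le1$. For nonnegative $x\in\ell^2$, put $y_n=\Lambda_n^{-1}\sum_{k=0}^n(1-\delta)^{n-k}d_kx_k$. Then*
$$\|y\|_{\ell^2}\le C_K\big(\|x\|_{\ell^2}+\delta^{1/s-1/2}\|x\|_{\ell^s}\big).$$

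*Proof.* Since $L_{n+1}-1\le KL_n$, Bernoulli's inequality gives
$$\frac{L_{n+1}}{L_n}\le1+\frac K{L_n}\le\Big(1+\frac1{L_{n+1}-1}\Big)^{K^2}=\Big(\frac{\Lambda_{n+1}}{\Lambda_n}\Big)^{K^2}.$$
Thus $d_k/\Lambda_n\le1/L_k\le L_n^{-1}(\Lambda_k/\Lambda_n)^{-K^2}$ for $k\le n$. As $K^2(s'-1)=\frac12$,
$$\sum_{k\le n}\Big(\frac{d_k}{\Lambda_n}\Big)^{s'}\le L_n^{1-s'}\sum_{k\le n}\frac{d_k}{\Lambda_n}\Big(\frac{\Lambda_k}{\Lambda_n}\Big)^{-1/2}\le2L_n^{1-s'}.$$
By Hölder's inequality and $L_n\asymp L_{n+1}$,
$$y_n\lesssim L_{n+1}^{-1/s}\|x\|_{\ell^s}.\tag{5.1}$$

Next, $y_n=(1-1/L_n)(1-\delta)y_{n-1}+x_n/L_n$, with $y_{-1}=0$. By convexity,
$$L_ny_n^2\le(L_n-1)(1-\delta)y_{n-1}^2+x_n^2.$$
Summing over $n\le M$ and rearranging,
$$\sum_{n<M}y_n^2\le\|x\|_{\ell^2}^2+\sum_{n<M}y_n^2\big[L_{n+1}-L_n-\delta(L_{n+1}-1)\big].$$
The bracket can be positive only if $L_{n+1}\le2K/\delta$. By (5.1), the last sum is therefore at most a constant times
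$$\|x\|_{\ell^s}^2\int_0^{2K/\delta}t^{-2/s}dt\lesssim\delta^{2/s-1}\|x\|_{\ell^s}^2.\qquad∎$$

By Fefferman's theorem [FS], $BMOA=P(L^\infty)$. By Theorem 2(b), it suffices to prove $[Pb]_q\lesssim1$ whenever $|b|\le1$ and $2\le q<\infty$.

Fix $a\in\mathbb D$ and put $\delta=1-|a|$. Write $b=\sum_{j\ge0}b_j$, where $b_j$ is the restriction of $b$ to $\{2^j\delta\le|1-\bar a\zeta|<2^{j+1}\delta\}$. This set has measure $O(2^j\delta)$. For $u=\kappa_ab_j$, the Hausdorff–Young inequality gives
$$\|\hat u\|_{\ell^2}\lesssim2^{-j/2}\delta^{1/2},\qquad\|\hat u\|_{\ell^s}\lesssim2^{-j/s}\delta^{1-1/s}.$$

We have $\delta\hat b_j(k)=\hat u(k)-\bar a\hat u(k-1)$. By (2.4) and summation by parts, the $n$-th coefficient of $B(\kappa_a,Pb_j)$ is
$$\frac1{\Lambda_n}\sum_{k=0}^n\bar a^{\,n-k}\Lambda_k\,\delta\hat b_j(k)=\hat u(n)-\frac1{\Lambda_n}\sum_{k=0}^n\bar a^{\,n-k+1}d_k\,\hat u(k-1).$$
Lemma 5 now yields
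$$\|B(\kappa_a,Pb_j)\|_2\lesssim2^{-j/s}\delta^{1/2}.$$
Since $\operatorname{var}\kappa_a\le1$, (2.6) and (T1) give, for $q<w<\infty$,
$$\|B(\kappa_a,Pb_j)\|_w\lesssim2^{j/w}\delta^{1/w}.$$
With $1/q=\theta/2+(1-\theta)/w$, Hölder's inequality gives
$$\|B(\kappa_a,Pb_j)\|_q\lesssim2^{-j(\theta/s-(1-\theta)/w)}\,\delta^{1/q}.$$
As $w\to\infty$ we have $\theta\to2/q$, so for large $w$ these bounds are summable in $j$. Hence $[Pb]_q\lesssim1$. ∎

## 6. Upper doubling weights

Let $\mu\in\widehat{\mathcal D}$. We prove the description in Theorem 1(b). Put $G=D^\mu g$ and $w_i=\widehat\mu(\rho_i)$, so that $w_i\asymp w_{i+1}\asymp m_{2^i}$. Fix an integer $\ell>1/p$ and let $\varphi_a=(1-|a|)^{-1/p}\kappa_a^\ell$. Then $\|\varphi_a\|_p\asymp1$.

**Lemma 6.** *For $a\in\mathbb D$, $\ \widehat\mu(|a|)|G(a)|\lesssim\|V_{\mu,g}\varphi_a\|_p$.*

*Proof.* For $h\in H^p$ and an interval $J\subset[0,2^i)$, we have $\|P_Jh\|_\infty\lesssim2^{i/p}\|h\|_p$. For $p>1$ this is Hölder's inequality with the Dirichlet kernel. For $p\le1$ it follows from the Hardy–Littlewood bound $|\hat h(n)|\lesssim(n+1)^{1/p-1}\|h\|_p$.

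Let $\rho_l\le|a|<\rho_{l+1}$. The sequences $|a|^n$ and $1/m_n$ are monotone. Two Abel summations on each dyadic block give
$$|D^\mu h(a)|\lesssim\|h\|_p\Big(1+\sum_{i\ge1}\frac{2^{i/p}|a|^{2^{i-1}}}{w_i}\Big)\lesssim\frac{2^{l/p}}{w_l}\|h\|_p.$$
In the last step we used $w_i\ge w_l$ for $i\le l$, and $w_i\ge c^{i-l}w_l$ for $i>l$. Now take $h=V_{\mu,g}\varphi_a$. Then $D^\mu h=\varphi_aG$ and $\varphi_a(a)\asymp2^{l/p}$. ∎

The next lemma is in the spirit of [Ch], where lower-order integration operators are controlled by the Bloch norm.

**Lemma 7.** *$\|V_{\mu,g}-T_g\|_{H^p\to H^p}\lesssim\|g\|_{\mathcal B^\mu}$.*

*Proof.* Normalize $\|g\|_{\mathcal B^\mu}=1$ and put $h=V_{\mu,g}f-T_gf$. Since $I^\mu F(z)=\int F(tz)d\sigma(t)$ and $g=I^\mu G$,
$$h''(z)=\int t^2\Big[f''(tz)G(tz)+2f'(tz)G'(tz)+\big(f(tz)-f(z)\big)G''(tz)\Big]d\sigma(t)-f'(z)g'(z).$$
Fix $\zeta\in\mathbb T$ and put
$$a_i=\sup_{\rho_i\le\rho\le\rho_{i+1}}\big(2^{-i}|f'(\rho\zeta)|+4^{-i}|f''(\rho\zeta)|\big).$$
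Cauchy estimates on the discs $D(\rho\zeta,(1-\rho)/2)$ give $\sum a_i^2\lesssim\int_{\Gamma(\zeta)}|f'|^2dA$.

Let $z=\rho\zeta$ with $\rho_l\le\rho<\rho_{l+1}$. For $i\le l$, the set $\{t:\rho_i\le t\rho<\rho_{i+1}\}$ has $\sigma$-measure at most $w_i$. On this set,
$$|G^{(k)}(tz)|\lesssim2^{ik}/w_i\quad(k=0,1,2),\qquad|f(tz)-f(z)|\le\sum_{j=i}^la_j.$$
It follows that $|g'(z)|\le\int|G'(tz)|d\sigma\lesssim2^l$, and that
$$|h''(z)|\lesssim\sum_{i\le l}4^i\sum_{j=i}^la_j\lesssim\sum_{j\le l}4^ja_j.$$
By Hardy's and Young's inequalities,
$$\begin{aligned}\int_0^1|h'(\rho\zeta)-h'(0)|^2(1-\rho)\,d\rho&\lesssim\int_0^1|h''(\rho\zeta)|^2(1-\rho)^3d\rho\\&\lesssim\sum_l\Big(\sum_{j\le l}4^{j-l}a_j\Big)^2\lesssim\int_{\Gamma(\zeta)}|f'|^2dA.\end{aligned}$$
Finally, $h(0)=f(0)g(0)$ and $h'(0)=(m_1/m_0)f'(0)g(0)$ are $O(\|f\|_p)$. Apply (T5). ∎

Lemma 6 gives $\|g\|_{\mathcal B^\mu}\lesssim\|g\|_{X^p_\mu}$. Lemma 7 and the theorem on $T_g$ then give
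$$\|g\|_{X^p_\mu}\asymp\|g\|_{BMOA}+\|g\|_{\mathcal B^\mu}.$$

*Compactness.* The operator $V_{\mu,z^k}f=z^k\int f(tz)d\nu_k(t)$ is compact. Indeed, the part of the integral over $[0,\rho]$ is compact by Montel's theorem. The rest has norm $O(\nu_k[\rho,1))$ by the radial maximal theorem.

Polynomials are dense in $\mathcal B_0^\mu$, as one sees by dilating. So by Lemma 7, $V_{\mu,g}-T_g$ is compact for $g\in\mathcal B^\mu_0$. For such $g$, the operator $V_{\mu,g}$ is therefore compact exactly when $g\in VMOA$.

Conversely, let $V_{\mu,g}$ be compact. As $|a|\to1$, $\varphi_a\to0$ locally uniformly, so $\|V_{\mu,g}\varphi_a\|_p\to0$. Lemma 6 gives $g\in\mathcal B_0^\mu$. ∎

## 7. Necessity and sharpness

Fix an integer $\ell>1/p$. For $N\ge1$ let $h=\lfloor N/\ell\rfloor$ and
$$f_N(z)=z^N\Big(\frac{1+z+\dots+z^h}{h+1}\Big)^\ell.$$
The coefficients of $f_N$ are nonnegative, sum to 1, and are supported in $[N,2N]$. On $\mathbb T$ we have $|f_N(\zeta)|\lesssim(1+N|1-\zeta|)^{-\ell}$, so $\|f_N\|_p\lesssim N^{-1/p}$.

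Put $\tau_k=\sum_j\hat f_N(j)m_{k+j}/m_k$ for $k\ge0$, and $\tau_k=0$ for $k<0$. This sequence is nondecreasing, and
$$(1-1/L_k)^{2N}\le\tau_k\le m_{k+N}/m_k\qquad(k\ge0).\tag{7.1}$$

Nikolskii's inequality says that $\|F\|_\infty\lesssim H^{1/p}\|F\|_p$ when $F$ has spectrum in an interval of length $H\ge1$. So if $g$ has spectrum in such an interval, then
$$\Big|\sum_k\hat g(k)\tau_k\Big|=|B(f_N,g)(1)|\lesssim(1+H/N)^{1/p}\|g\|_{X^p_\mu}.\tag{7.2}$$

### Necessity in Theorem 1(a)

Suppose $BMOA\subset X^p_\mu$. Let $n\ge0$, let $j\ge L_n$ be an integer, and put $N=\lfloor L_{n+j}/4\rfloor$. We claim that $N\lesssim j$, and may assume $N\ge j$.

The sums $\sum_{1\le|l|\le N}\zeta^l/l$ are uniformly bounded on $\mathbb T$. Hence
$$g=P\Big(\zeta^n\sum_{1\le|l|\le N}\zeta^l/l\Big)$$
has $\|g\|_{BMOA}\lesssim1$. By (7.2),
$$\sum_{l=1}^N\frac{\tau_{n+l}-\tau_{n-l}}l\lesssim1.$$
All terms are nonnegative. By (7.1), $\tau_{n+j}\ge\frac12$. Also $\tau_{n-j}\le1/e$: either $n<j$ and $\tau_{n-j}=0$, or $\tau_{n-j}\le m_n/m_{n-j}\le e^{-j/L_n}$. The terms with $l\ge j$ therefore give $(\frac12-\frac1e)\log(N/j)\lesssim1$, which proves the claim.

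Thus $L_{n+j}\lesssim j$ whenever $j\ge L_n$. By monotonicity, $L_{n+j}\lesssim L_n+j$ for all $j$. Lemma 3 gives $\mu\in\mathcal L$. ∎

### Necessity in Theorem 1(b), and parts (c) and (d)

Let $K_i=\{n:2^i\le L_n<2^{i+1}\}$. These are consecutive finite intervals. If $|K_i|\lesssim2^i$ for all $i$, then $n+1\le\sum_{l\le i}|K_l|\lesssim L_n$ for $n\in K_i$, so $\mu\in\widehat{\mathcal D}$.

Suppose now that $\mu\notin\widehat{\mathcal D}$. Then $\varepsilon=2^i/|K_i|$ is arbitrarily small for suitable $i\ge1$. For such $i$ put
$$g=\frac1{|K_i|}\sum_{k\in K_i}z^k.$$
With $n=\max K_i$, we have $\|g\|_{BMOA}\gtrsim n^{-1}g'(1-1/n)\gtrsim1$.

The matrix of $V_{\mu,g}$ has the nonnegative entries $\hat g(n-j)m_n/m_{n-j}$. Its column sums are at most 1. With $n^*=\min(n,\max K_i)$, (2.1) bounds the $n$-th row sum by
$$\frac1{|K_i|}\sum_{k\le n^*}e^{-(n^*-k)/2^{i+1}}\lesssim\varepsilon.$$
Schur's test gives $\|g\|_{X^2_\mu}\lesssim\varepsilon^{1/2}$. By (2.4) and Minkowski's inequality, $\|g\|_{X^w_\mu}\le1$ for all $1\le w<\infty$.

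If $p<2$, apply Theorem 2(b). If $p>2$, interpolate $V_{\mu,g}P$ between $L^2$ and $L^w$ with $w$ large. In every case,
$$\|g\|_{X^p_\mu}\lesssim\varepsilon^\gamma\qquad\text{for each }0<\gamma<1/\max(p,2).$$
Hence $X^p_\mu\not\subset BMOA$. This completes (b). Part (c) follows from (a), (b) and Lemma 3(c).

For (d), let $q>\max(p,2)$. Theorem 2(b) gives $X^q_\mu\subset X^p_\mu$. With $N=2^i$, (7.1) gives $\tau_k\ge\frac1{16}$ on $K_i$. So (7.2) with exponent $q$ gives $\|g\|_{X^q_\mu}\gtrsim\varepsilon^{1/q}$. Taking $\gamma>1/q$ shows that the inclusion is strict. ∎

### Proof of Theorem 2(c)

Here $d\sigma=\frac12e^{-1/(1-t)}dt$. Laplace's method gives $\int(1-t)^jd\nu_n\sim n^{-j/2}$ for $j=1,2$. Thus $R_n\to1$, and (2.2) gives $L_{n+1}-L_n\to0$. In particular $|K_i|/2^i\to\infty$.

For large $n$ we also have $m_nL_n-m_{n+1}L_{n+1}=m_n(1+L_n-L_{n+1})\ge m_n/2$. Hence, for large $k$,
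$$\sum_{j\ge0}m_{k+j}/m_k\le2L_k.\tag{7.3}$$

Given $R$, choose a set $\mathcal I$ of $R$ consecutive large integers such that $|K_i|\ge4H$ for all $i\in\mathcal I$, where $H=2^{\max\mathcal I}$. Put
$$\phi=\frac1H\sum_{k=0}^{H-1}z^k,\qquad g_i=z^{\min K_i}\phi,\qquad g=H^{1/q}\sum_{i\in\mathcal I}2^{-i/q}g_i.$$

Let $\delta=1-|a|$ and $k=\max K_i$. The coefficients of $B(\kappa_a,g_i)$ are dominated by the convolution of $\hat g_i$ with $(\delta|a|^jm_{k+j}/m_k)_{j\ge0}$. By (7.3), the latter sequence has sum $O(\min(1,2^i\delta))$. Since $\|\hat g_i\|_{\ell^{q'}}=H^{-1/q}$, the Hausdorff–Young inequality gives
$$\|B(\kappa_a,g)\|_q\lesssim\sum_i2^{-i/q}\min(1,2^i\delta)\lesssim\delta^{1/q}.$$
So $[g]_q\lesssim1$, uniformly in $R$.

Now take $f=\sum_{i\in\mathcal I}2^{i/q}f_{2^i}$, with $\ell=1$. The pointwise bound on $f_N$ gives $\|f\|_q\lesssim R^{1/q}$. The polynomial $\phi B(f,g_i)$ has at most $4H$ frequencies, all in $K_i$. By (7.1), its value at 1 is at least $2^{i/q}/16$, so its $H^2$ norm is $\gtrsim2^{i/q}H^{-1/2}$. Orthogonality and Hölder's inequality give
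$$R^{1/2}H^{1/q-1/2}\lesssim\|\phi B(f,g)\|_2\lesssim H^{1/q-1/2}\|B(f,g)\|_q.$$
Therefore $\|g\|_{X^q_\mu}\gtrsim R^{1/2-1/q}$, which is unbounded in $R$. The space $\{g:[g]_q<\infty\}$ is complete, so by the closed graph theorem it is not contained in $X^q_\mu$. ∎
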